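# Perverse character stacks are affine quotient stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haine, Porta and Teyssier proved that perverse sheaves on a suitably finite stratified space form a derived Artin stack locally of finite presentation. We determine its global structure, over $\mathbb Z$ and for every perversity. For a conical stratification, the locus with fixed Euler characteristic function is the quotient of an affine derived scheme by a product of general linear groups. For algebraic or compact subanalytic conical stratifications, the stack is the derived stack of representations of a finite dg quiver. Consequently perverse character varieties exist for every perversity, in every characteristic, and are affine. For non-conical stratifications we obtain quotients of quasi-affine derived schemes, and show that "quasi-affine" cannot be improved to "affine".

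## 1. Introduction

### 1.1. Setting

We follow the conventions of [HPT]. Gradings are homological, sheaves are hypersheaves, and a derived ring is an animated commutative ring. Varieties are separated. We write $\operatorname{Hom}$ for mapping complexes, and tensor products are derived. A complex is *$m$-connective* if its homology lies in degrees $\ge m$.

Let $(X,P)$ be a stratified space with $P$ finite and strata $i_q:X_q\to X$. Let $\mathfrak p:P\to\mathbb Z$ be any function. A sheaf $F$ is

- *$\mathfrak p$-connective* if, for all $q$, the stalks of $i_q^*F$ have homology in degrees $\ge\mathfrak p(q)$;
- *$\mathfrak p$-coconnective* if, for all $q$, the stalks of $i_q^!F$ have homology in degrees $\le\mathfrak p(q)$;
- *perverse* if it is both.

For a derived ring $A$, let $\mathrm{Cons}_P(X;A)$ be the $\infty$-category of constructible complexes of $A$-modules, with no finiteness condition on stalks. Those with perfect stalks are the $A$-points of $\mathbf{Cons}_P(X)$. The subfunctor $\mathbf{Perv}_P(X)={}^{\mathfrak p}\mathbf{Perv}_P(X)$ consists of those $F$ such that $M\otimes_AF$ is perverse for every discrete $A$-module $M$. We write $\mathbf{Perv}_P(X)_\chi$ for the locus where the function $x\mapsto\chi(F_x)$ equals a given function $\chi$.

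We work over $\mathbb Z$. The presentations below then hold over every derived ring, by base change.

### 1.2. Previous results

The main theorem of Haine–Porta–Teyssier [HPT, Theorem 3] says that, for compact subanalytic or algebraic $(X,P)$, the stack $\mathbf{Perv}_P(X)$ is open in $\mathbf{Cons}_P(X)$ and is a derived $1$-Artin stack locally of finite presentation. Their general version [HPT, Theorem 4.2.11] assumes a conical refinement whose exit-path category is compact, both globally and locally. These theorems give neither quasi-compactness nor a global presentation.

Over noetherian $\mathbb Q$-algebras, Lampetti [La1] constructed separated good moduli spaces for closed quasi-compact substacks, for a class of stratified spaces including the usual Whitney stratified ones. He obtained a good moduli space for the whole stack for the middle perversity on a Whitney stratified manifold [La1], and for the zero perversity [La2]. Lampetti and Pernice [LP] showed that traces of monodromy separate the points of these *perverse character varieties*. They deduced that these varieties are quasi-affine, but did not prove them affine.

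At the level of abelian categories, Gelfand–MacPherson–Vilonen [GMV] described middle perverse sheaves on a Whitney stratified complex projective variety by a quiver with relations. Cipriani–Woolf [CW] obtained a finite-dimensional algebra for any perversity when the strata have finite fundamental groups. Such descriptions do not recover the derived structure. The introduction of [HPT] raises the possibility of a finite dg replacement for the quiver, and notes that its authors do not know how to find one in general.

### 1.3. Results

Call $(X,P)$ **admissible** if it is conically stratified, $P$ is finite, and each stratum is locally weakly contractible with finitely many connected components. Let $S_1,\dots,S_n$ be all the components of all the strata, and choose $x_a\in S_a$. Let $\mathcal E=\Pi_\infty(X,P)$ be the exit-path $\infty$-category.

We say that $(X,P)$ has **links of finite type** if, for all $a,b$, the complex
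$$C_*(\operatorname{Map}_{\mathcal E}(x_a,x_b);\mathbb Z)$$
is an almost perfect module over $\Omega_b:=C_*(\Omega_{x_b}S_b;\mathbb Z)$. This holds, for example, if the space of exit paths from $x_a$ into $S_b$ has a CW model with finite skeleta. It holds for Whitney stratifications, and it follows from the local compactness assumption of [HPT] (Lemma 2.1).

An $\infty$-category is *finite* if it is built from $\emptyset$, $[0]$ and $[1]$ by finitely many pushouts. The category $\mathcal E$ is finite in the algebraic, compact subanalytic and o-minimal settings (§2.3). A *finite dg quiver* $Q$ is a finite quiver with arrows in degrees $\ge0$, together with a differential on its path algebra $\mathbb ZQ$ that kills the vertex idempotents.

**Theorem A.** *Let $(X,P)$ be admissible with links of finite type, and let $\mathfrak p$ be arbitrary.*

1. *There is a connective dg ring $\Lambda$, with orthogonal idempotents $e_1,\dots,e_n$ of sum $1$, and there are equivalences*
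$$\Phi:\mathrm{Cons}_P(X;A)\simeq\mathrm{Mod}_{\Lambda\otimes A},$$
*linear over $A$ and natural in $A$. They identify the perverse t-structure with the standard one. A complex $F$ has perfect stalks if and only if $\Phi(F)$ is perfect over $A$.*
2. *If the groups $\pi_1(S_a)$ are finitely generated, then $H_0\Lambda$ is a finitely generated ring.*
3. *If $\mathcal E$ is finite, one can take $\Lambda=\mathbb ZQ$ for a finite dg quiver $Q$ with vertices $1,\dots,n$.*

*Conversely, let $(X,P)$ be admissible. Suppose that, for every $\mathfrak p$, the category $\mathrm{Cons}_P(X;\mathbb Z)$ is t-exactly equivalent to modules over a connective dg ring. Then $(X,P)$ has links of finite type.*

For $d\in\mathbb N^n$ put $\mathrm{GL}_d=\prod_a\mathrm{GL}_{d_a}$. We identify constructible functions with vectors $\chi\in\mathbb Z^n$. Our main result is the following.

**Theorem B.** *Let $(X,P)$ be admissible with links of finite type. Then $\mathbf{Perv}_P(X)$ is open in $\mathbf{Cons}_P(X)$ and is the disjoint union of the $\mathbf{Perv}_P(X)_\chi$. There is a linear automorphism $\chi\mapsto d$ of $\mathbb Z^n$ such that $\mathbf{Perv}_P(X)_\chi$ is empty unless $d\in\mathbb N^n$, and for $d\in\mathbb N^n$*
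$$\mathbf{Perv}_P(X)_\chi\simeq[\operatorname{Spec}\mathcal O_d/\mathrm{GL}_d]$$
*for a derived ring $\mathcal O_d$. Moreover:*

1. *If the groups $\pi_1(S_a)$ are finitely generated, then $\pi_0\mathcal O_d$ is of finite type over $\mathbb Z$.*
2. *If $\mathcal E$ is compact, then $\mathcal O_d$ is of finite presentation as a derived ring.*
3. *If $\mathcal E$ is finite, then $\mathcal O_d$ is obtained from $\mathbb Z$ by attaching $d_ad_b$ cells of dimension $j$ for each arrow $a\to b$ of degree $j$ in $Q$.*

In particular, algebraicity needs no compactness assumption on $\mathcal E$, and fixing $\chi$ gives a quasi-compact stack.

The next theorem covers every space in [HPT, Theorems 3 and 4.2.11], conical or not. It also covers all finite stratifications definable in an o-minimal structure.

**Theorem C.** *Suppose $(X,P)$ has an admissible refinement $(X,R)$ with links of finite type. Then $\mathbf{Perv}_P(X)$ is open in $\mathbf{Cons}_P(X)$ and is the disjoint union of the stacks*
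$$\mathbf{Perv}_P(X)_\chi\simeq[U_\chi/\mathrm{GL}_d],$$
*where $U_\chi$ is a quasi-compact open subscheme of an affine derived scheme. If $\Pi_\infty(X,R)$ is compact, then $U_\chi$ is of finite presentation. In general $U_\chi$ cannot be chosen affine, even when $X$ is an interval with two strata.*

**Theorem D.** *In the setting of Theorem B, assume that the groups $\pi_1(S_a)$ are finitely generated. Let $k$ be any noetherian ring.*

1. *The classical truncation of $\mathbf{Perv}_P(X)_\chi$ over $k$ has an adequate moduli space $M_\chi$, which is an affine scheme of finite type over $k$. Its geometric points classify semisimple perverse sheaves with Euler characteristic function $\chi$.*
2. *If $\mathbb Q\subset k$, then $M_\chi$ is a good moduli space. Its coordinate ring is generated over $k$ by the functions*
$$t_\gamma(F)=\operatorname{tr}(\gamma\mid F_{x_a}),\qquad \gamma\in\pi_1(S_a,x_a),\quad 1\le a\le n,$$
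*where $\operatorname{tr}$ is the alternating trace on a perfect complex.*

Finally, let $X$ be a complex algebraic variety. As in [HPT, Theorem 4], one can let the stratification vary. Put $\mathbf{Perv}(X)=\operatorname{colim}_P\mathbf{Perv}_P(X)$, where $P$ runs over complex algebraic Whitney stratifications with connected strata. Each carries the middle perversity $\mathfrak p(q)=\dim_{\mathbb C}X_q$.

**Theorem E.** *If $\chi$ is constant on the strata of such a stratification $P$, then $\mathbf{Perv}_P(X)_\chi\simeq\mathbf{Perv}(X)_\chi$. Hence $\mathbf{Perv}(X)$ is a disjoint union, over all constructible functions, of quotients of finitely presented affine derived schemes by products of general linear groups.*

### 1.4. Method

Stalk functors are not exact for the perverse t-structure. We attach finitely many cells to the objects corepresenting them, and obtain functors that are exact.

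For the complex middle perversity, exact functors of this kind are classically supplied by vanishing cycles and microlocal stalks [KS, GMV], whose compact corepresenting objects appear in [Na]. Our construction uses no complex or smooth structure. It is related to the gluing of silting objects in [LVY, SZ]. Theorem A(3) adapts Wall's finiteness argument [Wa] to dg rings. Derived representation schemes are used as in [TV, BKR], and the use of Hochschild homology to produce the functions $t_\gamma$ comes from [LP].

## 2. Preliminaries

### 2.1. Results we use

Let $(X,P)$ be admissible. We quote the following from [HPT], where the original sources are given.

**(F1)** There is an equivalence $\mathrm{Cons}_P(X;A)\simeq\operatorname{Fun}(\mathcal E,\mathrm{Mod}_A)$, compatible with pullback and change of coefficients. Stalks correspond to evaluation. The fibres of $\mathcal E\to P$ are the homotopy types of the strata. [HPT, Example 2.3.3, Theorems 2.3.5 and 2.3.6]

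**(F2)** For $Z\subset P$ locally closed, $i_Z^!$ preserves constructibility. [HPT, Proposition 2.5.5(1)]

**(F3)** The perverse conditions define a t-structure on all sheaves. They can be tested after restricting scalars to $\mathbb Z$. [HPT, Lemmas 3.2.2 and 3.2.4]

**(F4)** Let $(X,R)$ be admissible and let $\phi:R\to P$ be a map of finite posets. Here $(X,P)$ need not be admissible. Let $W$ be the class of morphisms of $\Pi_\infty(X,R)$ lying over identities of $P$. Then $\Pi_\infty(X,P)=\Pi_\infty(X,R)[W^{-1}]$, and an $R$-constructible complex is $P$-constructible exactly when it inverts $W$. Moreover
$${}^{\mathfrak p}\mathbf{Perv}_P(X)={}^{\mathfrak p\phi}\mathbf{Perv}_R(X)\times_{\mathbf{Cons}_R(X)}\mathbf{Cons}_P(X).$$
[HPT, Theorem 2.3.10 and Lemma 4.2.5]

A module $M$ over a connective dg ring is *almost perfect* if it is bounded below and each $\tau_{\le m}M$ is compact among $m$-truncated modules. Almost perfect modules contain the perfect ones and are closed under shifts, cofibres and retracts. If such a module is $m$-connective, its $H_m$ is finitely generated [HA, §7.2.4].

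**Notation.** Put $\mathcal C=\operatorname{Fun}(\mathcal E,\mathrm{Mod}_{\mathbb Z})$. Let $q(a)$ index the stratum containing $S_a$, and put $\mathfrak p_a=\mathfrak p(q(a))$. If $a\ne b$ and there is a morphism $x_a\to x_b$, then $q(a)<q(b)$. We number the components so that this implies $a<b$.

Put $h_a=C_*(\operatorname{Map}_{\mathcal E}(x_a,-);\mathbb Z)\in\mathcal C$. Then
$$\operatorname{Hom}(h_a,F)=F(x_a),\qquad h_a(x_a)=\Omega_a,\qquad h_a(x_c)=0\ \text{ for }c<a.\tag{2.1}$$
The $h_a$ are compact generators of $\mathcal C$. The links are of finite type exactly when every $h_a(x_b)$ is almost perfect over $\Omega_b$.

### 2.2. Links

**Lemma 2.1.** *Let $(X,P)$ be admissible. Suppose every point has a basis of open neighbourhoods $U$ such that each $U\cap X_q$ has the weak homotopy type of a finitely dominated complex. Then every $h_a(x_b)$ is perfect over $\Omega_b$.*

*Proof.* Let $L$ be a locally constant complex on $X_q$, and let $Z=X_{<q}$. The cofibre of $i_{q!}L\to i_{q*}L$ is supported on the closed set $Z$. Since $i_Z^!i_{q*}L=0$, the restriction of this cofibre to $Z$ is $i_Z^!i_{q!}L[1]$. By (F2), $i_{q*}L$ is therefore constructible. Hence
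$$\operatorname{Hom}(i_q^*h_a,L)=(i_{q*}L)_{x_a}=\operatorname*{colim}_{U\ni x_a}\Gamma(U\cap X_q,L).$$
Each term on the right is a limit over a finitely dominated homotopy type, so it commutes with colimits in $L$. Thus $i_q^*h_a$ is compact in the category of locally constant complexes on $X_q$. That category is $\prod_{q(b)=q}\mathrm{Mod}_{\Omega_b}$. ∎

The hypothesis holds if $(X,P)$ is locally categorically compact, by [HPT, Proposition 2.4.6]. A compact $\infty$-category has finitely many isomorphism classes of objects [HPT, Lemma 4.2.9]. So the refinement in [HPT, Theorem 4.2.11(3)] is admissible with links of finite type.

The hypothesis also holds if $(X,P)$ is locally isomorphic to a semialgebraic set with semialgebraic strata. Indeed, small balls meet the strata in semialgebraic sets, which have finite homotopy type. This includes Whitney stratified spaces, since they are triangulable [Go].

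### 2.3. Finitely triangulable spaces

Call $(X,P)$ *finitely triangulable* if $X$ is homeomorphic to a union of open simplices of a finite simplicial complex, with each stratum a union of open simplices.

Let $R$ be the poset of these simplices. The stratification of the whole complex by open simplices is conical, and its exit-path category is the face poset [HPT, Example 2.3.3]. Both properties pass to a union of strata. Thus $(X,R)$ is an admissible refinement with $\Pi_\infty(X,R)=R$, and its links are of finite type. By (F4), $\Pi_\infty(X,P)$ is a localization of a finite poset, so it is finite. If $(X,P)$ is itself conical, it is admissible with links of finite type by Lemma 2.1.

Compact subanalytic stratified spaces are finitely triangulable [HPT, Theorem 2.4.3]. So are sets with finite stratifications definable in an o-minimal expansion of the real field [vdD, Chapter 8].

The same holds for algebraic stratifications of the real or complex points of a variety. To see this, take a finite affine cover, with each chart closed in some $\mathbb R^{N_j}$. Collapsing the complement of a chart gives a continuous map $X\to\mathbb R^{N_j}\cup\{\infty\}=S^{N_j}$. The product of these maps embeds $X$ as a semialgebraic set with semialgebraic strata.

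## 3. Exact replacements for the stalk functors

Until §3.3, $(X,P)$ is admissible with links of finite type.

### 3.1. The generators

**Proposition 3.1.** *There are objects $G_1,\dots,G_n\in\mathcal C$ with the following properties.*

* **(a)** *$G_a$ has a finite filtration whose first term is $h_a[\mathfrak p_a]$ and whose other graded pieces are of the form $h_b[m]$, with $b>a$ and $m\le\mathfrak p_b$.*
* **(b)** *$G_a$ is $\mathfrak p$-connective.*

*Proof.* Start with $K=h_a[\mathfrak p_a]$. It satisfies (a), and by (2.1) the complex $K(x_c)$ is $\mathfrak p_c$-connective for $c\le a$.

Let $b>a$. Suppose $K$ satisfies (a) and $K(x_c)$ is $\mathfrak p_c$-connective for all $c<b$. By (a) and the hypothesis on links, $K(x_b)$ is almost perfect over $\Omega_b$. In particular it is $m$-connective for some $m$.

If $m<\mathfrak p_b$, choose finitely many generators of $H_mK(x_b)$ over $H_0\Omega_b$. They define a map $h_b[m]^{\oplus r}\to K$. Let $K'$ be its cofibre. Then:

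- $K'(x_c)=K(x_c)$ for $c<b$, by (2.1);
- $K'(x_b)$ is $(m+1)$-connective, because $\Omega_b[m]^{\oplus r}\to K(x_b)$ is a map of $m$-connective modules that is surjective on $H_m$;
- $K'$ satisfies (a), because the new graded pieces are $h_b[m+1]$ and $m+1\le\mathfrak p_b$.

Replace $K$ by $K'$. After finitely many repetitions, $K(x_b)$ is $\mathfrak p_b$-connective. Doing this for $b=a+1,\dots,n$ gives $G_a$. ∎

Put
$$G=\bigoplus_aG_a,\qquad \Phi_a=\operatorname{Hom}(G_a,-),\qquad\Phi=\operatorname{Hom}(G,-),\qquad\Lambda=\operatorname{End}(G)^{\mathrm{op}}.$$
The summands of $G$ give the idempotents $e_a$, and $\Phi_a(F)=e_a\Phi(F)$.

**Example.** Stratify $\mathbb C$ by $\{0\}$ and $\mathbb C^*$, with the middle perversity. Then $h_1$ is the constant sheaf, and the construction gives $G_1=\operatorname{cofib}(h_2\to h_1)$ and $G_2=h_2[1]$. Thus $\Phi_1(F)=\operatorname{fib}(F_0\to F_1)$ and $\Phi_2(F)=F_1[-1]$. These are the perverse vanishing and nearby cycles.

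### 3.2. Proof of Theorem A(1)

By (a) and descending induction on $a$:

> **(3.1)** The $G_a$ and the $h_a$ generate the same subcategory of $\mathcal C$ under shifts and cofibres. No retracts are needed.

Hence $G$ is a compact generator, and $\Phi:\mathcal C\to\mathrm{Mod}_\Lambda$ is a $\mathbb Z$-linear equivalence by Morita theory [HA, Theorem 7.1.2.1].

*Connective objects.* Let $F$ be $\mathfrak p$-connective. For $m\le\mathfrak p_b$, the complex $\operatorname{Hom}(h_b[m],F)=F(x_b)[-m]$ is connective. By (a), $\Phi(F)$ is connective. Taking $F=G$, which is allowed by (b), shows that $\Lambda$ is connective.

Conversely, connective $\Lambda$-modules are generated under colimits by $\Lambda=\Phi(G)$, and $\mathfrak p$-connective objects are closed under colimits. So $F$ is $\mathfrak p$-connective if and only if $\Phi(F)$ is connective.

*Coconnective objects.* If $F$ is $\mathfrak p$-coconnective, then $\Phi(F)$ has homology in degrees $\le0$, by (b) and (F3).

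Conversely, suppose $\Phi(F)$ has homology in degrees $\le0$. By the preceding paragraph, so does $\operatorname{Hom}(K,F)$ for every $\mathfrak p$-connective $K\in\mathcal C$. Fix $x\in X_q$. Let $L$ be the locally constant complex on $X_q$ corepresenting the stalk at $x$. It is connective, so we may take $K=i_{q!}L[\mathfrak p(q)]$. By (F2), $i_q^!F$ is locally constant, and therefore
$$\operatorname{Hom}(K,F)=(i_q^!F)_x[-\mathfrak p(q)].$$
This shows that $F$ is $\mathfrak p$-coconnective.

*Coefficients.* Tensoring $\Phi$ with $\mathrm{Mod}_A$ over $\mathrm{Mod}_{\mathbb Z}$ gives $A$-linear equivalences
$$\operatorname{Fun}(\mathcal E,\mathrm{Mod}_A)\simeq\mathrm{Mod}_{\Lambda\otimes A},$$
compatible with extension and restriction of scalars. They are t-exact by (F3). By (3.1), all the $F(x_a)$ are perfect over $A$ if and only if all the $\Phi_a(F)$ are. ∎

### 3.3. Proof of the converse in Theorem A

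Fix $a,b$ and put $q=q(b)$. We may assume $q(a)<q$, since otherwise $h_a(x_b)$ is zero or free. Fix an integer $N$. Let $\mathfrak p(q)=N$, and let $\mathfrak p=0$ on the other strata. By hypothesis there is a compact $\mathfrak p$-connective object $G$ such that $F$ is $\mathfrak p$-connective exactly when $\operatorname{Hom}(G,F)$ is connective.

Let $i:\mathcal Z\to\mathcal E$ be the full subcategory on the strata $<q$. The right adjoint $i_*$ of restriction is extension by zero, and it preserves colimits. So $i^*G$ is compact and connective. Moreover, a functor $F$ on $\mathcal Z$ is objectwise connective exactly when $\operatorname{Hom}(i^*G,F)$ is connective.

Choose a map $\bigoplus i^*G\to i^*h_a$ that is surjective on $H_0\operatorname{Hom}(i^*G,-)$. Its fibre is connective by the criterion just given. The map is therefore surjective on $H_0$ at $x_a$, so it has a section. By compactness, $i^*h_a$ is a retract of a finite sum $(i^*G)^{\oplus r}$. Applying the left Kan extension $i_\sharp$ shows that $h_a$ is a retract of $(i_\sharp i^*G)^{\oplus r}$.

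The cofibre $K$ of $i_\sharp i^*G\to G$ is compact and vanishes on $X_{<q}$. For $L$ locally constant on $X_q$, the cofibre of $i_{q!}L\to i_{q*}L$ is supported on $X_{<q}$. Hence
$$\operatorname{Hom}(i_q^*K,L)=\operatorname{Hom}(K,i_{q*}L)=\operatorname{Hom}(K,i_{q!}L).$$
This commutes with colimits in $L$, so $K(x_b)$ is perfect over $\Omega_b$.

In the cofibre sequence
$$K(x_b)[-1]\to(i_\sharp i^*G)(x_b)\to G(x_b),$$
the last term is $N$-connective. So $\tau_{\le N-2}$ of the middle term is compact among $(N-2)$-truncated modules. The same then holds for $\tau_{\le N-2}h_a(x_b)$, by the retraction above. As $N$ is arbitrary and $h_a(x_b)$ is connective, $h_a(x_b)$ is almost perfect. ∎

## 4. Finiteness properties of $\Lambda$

We keep the hypotheses and notation of §3.1.

### 4.1. Proof of Theorem A(2)

We show that $D=H_0\operatorname{End}(G)$ is finitely generated, by induction on $n$. The case $n=0$ is trivial. The argument uses only (2.1), the almost perfectness of the $h_a(x_b)$, and properties (a) and (b). All of these survive restriction along the inclusion $i:\mathcal E'\to\mathcal E$ of the full subcategory on $x_1,\dots,x_{n-1}$. So we may assume that $D'=H_0\operatorname{End}(i^*G)$ is finitely generated.

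Let $J=\operatorname{fib}(G\to i_*i^*G)$. It has value $G(x_n)$ at $x_n$ and vanishes at the other $x_a$. In particular it is $\mathfrak p$-connective, so $\operatorname{Hom}(G,J)$ is connective. We obtain an exact sequence
$$H_0\operatorname{Hom}(G,J)\to D\to D'\to0.$$

We have $G_n=h_n[\mathfrak p_n]$, and $H_{\mathfrak p_n}G(x_n)$ is finitely generated over $H_0\Omega_n$. So there is a map $G_n^{\oplus r}\to J$ with $\mathfrak p$-connective fibre. It is surjective on $H_0\operatorname{Hom}(G,-)$. Let $u_1,\dots,u_r:G_n\to G$ be the induced maps. Every element of $\ker(D\to D')$ then has the form $\sum_ju_jw_j$ with $w_j\in H_0\operatorname{Hom}(G,G_n)$.

The $\operatorname{End}(G_n)$-module $\operatorname{Hom}(h_b,G_n)$ is zero for $b<n$ and is a shift of a free module for $b=n$. By (a), $\operatorname{Hom}(G,G_n)$ is therefore perfect. It is also connective. So its $H_0$ has finitely many generators $v_1,\dots,v_s$ over $H_0\operatorname{End}(G_n)\cong\mathbb Z[\pi_1S_n]$.

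Since $G_n$ is a summand of $G$, we may regard all these maps as elements of $D$. The ring $D$ is generated by the $u_j$, the $v_l$, ring generators of $\mathbb Z[\pi_1S_n]$, and lifts of generators of $D'$. ∎

### 4.2. Two lemmas

**Lemma 4.1.** *If $\mathcal E$ is compact, then $\Lambda$ is compact in the $\infty$-category $\mathrm{Alg}_{\mathbb Z}$ of dg rings. In particular $H_0\Lambda$ is a finitely presented ring.*

*Proof.* Let $D$ be a dg ring. Tensor $\Phi$ with the category of right $D$-modules. By (3.1), this identifies $\operatorname{Fun}(\mathcal E,\mathrm{Perf}_D)$ with the $(\Lambda,D)$-bimodules that are perfect over $D$. Module structures on an object are algebra maps to its endomorphisms [HA, §4.7.1]. So $\operatorname{Map}_{\mathrm{Alg}_{\mathbb Z}}(\Lambda,D)$ is the fibre over $D$ of
$$\Phi:\operatorname{Map}(\mathcal E,\mathrm{Perf}_D)\to\mathrm{Perf}_D^{\simeq}.$$
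The functor $D\mapsto\mathrm{Perf}_D$ commutes with filtered colimits [TV, §2], and $\mathcal E$ is compact. Hence this fibre commutes with filtered colimits. The last claim follows by taking $D$ discrete. ∎

Call the $\Lambda$-bimodule $(\Lambda e_b\otimes e_a\Lambda)[j]$ a *cell of degree $j$*. A bimodule is *finite* if it has a finite filtration by cells. It is *free* if it is a finite direct sum of cells of degree $0$.

**Lemma 4.2.** *If $\mathcal E$ is finite, then the diagonal bimodule $\Lambda$ is finite.*

*Proof.* Bimodules correspond to colimit-preserving $\mathbb Z$-linear endofunctors of $\mathcal C$. The diagonal corresponds to the identity, and cells correspond to shifts of $F\mapsto G_b\otimes\Phi_a(F)$. By (3.1), the functors $F\mapsto h_b\otimes F(x_a)$ are finite.

For $u:\mathcal K\to\mathcal E$, let $T_u=u_\sharp u^*$, where $u_\sharp$ is left Kan extension. Then
$$\operatorname{Hom}(T_uF,F')=\operatorname{Hom}_{\operatorname{Fun}(\mathcal K,\mathrm{Mod}_{\mathbb Z})}(u^*F,u^*F').$$
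So $u\mapsto T_u$ takes pushouts of $\infty$-categories over $\mathcal E$ to pushouts.

For $\mathcal K=\emptyset$ we get $0$. For an object $x_a$ we get $F\mapsto h_a\otimes F(x_a)$. For an arrow $x_a\to x_b$ we get the pushout of
$$h_a\otimes F(x_a)\leftarrow h_b\otimes F(x_a)\to h_b\otimes F(x_b).$$
Thus $T_u$ is finite whenever $\mathcal K$ is finite. Take $u=\mathrm{id}_{\mathcal E}$. ∎

### 4.3. Proof of Theorem A(3)

Represent $\Lambda$ by a dg ring with strict idempotents $e_a$, flat over $\mathbb Z$ and concentrated in degrees $\ge0$. Induction on the number of cells gives:

> **(4.1)** If a bimodule has a finite filtration by cells of degree $\le m$, then every map from it to an $(m+1)$-connective bimodule is null.

An *approximation* is a map of dg rings $f:B=\mathbb ZQ\to\Lambda$ that preserves the $e_a$ and is bijective on $H_0$, where $Q$ is a finite dg quiver on $\{1,\dots,n\}$. By Lemma 4.1, $H_0\Lambda$ is the quotient of the path algebra of a finite quiver by finitely many relations. Taking arrows of degree $0$ for the generators and of degree $1$ for the relations gives an approximation.

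For an approximation $f$, put
$$C(f)=\operatorname{cone}(f),\qquad L(f)=\operatorname{fib}(\Lambda\otimes_B\Lambda\to\Lambda).$$
We will modify $f$ until $C(f)=0$.

**Step 1: $L(f)$ is finite.** Let $V$ be the span of the arrows of $Q$. The standard resolution of a tensor algebra is
$$0\to B\otimes_{\mathbb Z^n}V\otimes_{\mathbb Z^n}B\to B\otimes_{\mathbb Z^n}B\to B\to0,$$
where the first term carries the induced differential and is filtered by the degrees of the arrows. It shows that $\Lambda\otimes_B\Lambda$ has a finite filtration with one cell of degree $0$ for each vertex and one cell of degree $j+1$ for each arrow of degree $j$.

By Lemma 4.2, choose $N\ge2$ such that $\Lambda[-1]$ has a finite filtration by cells of degree $\le N$. Then $L(f)$ is finite. If $m\ge N$ and all arrows have degree $\le m-1$, its cells have degree $\le m$.

**Step 2: a Hurewicz isomorphism.** Multiplication splits the first map in the cofibre sequence
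$$\Lambda\otimes_BB\to\Lambda\otimes_B\Lambda\to\Lambda\otimes_BC(f).$$
So $L(f)\simeq\Lambda\otimes_BC(f)$ as $(\Lambda,B)$-bimodules. This gives a map of $B$-bimodules $C(f)\to L(f)$, natural in $f$.

The cone $C(f)$ is $1$-connective, and $H_0B=H_0\Lambda$. By induction on $m\ge1$, it follows that $C(f)$ is $m$-connective if and only if $L(f)$ is, and that in this case
$$H_mC(f)\xrightarrow{\ \sim\ }H_mL(f)\tag{4.2}$$
as $H_0\Lambda$-bimodules. By Step 1, this bimodule is finitely generated.

**Step 3: attaching arrows.** Suppose $C(f)$ is $m$-connective, with $m\ge1$. Choose finitely many bimodule generators of $H_mC(f)$, each lying in some $e_bH_mC(f)e_a$. Represent each by a cycle $z\in e_bB_{m-1}e_a$ and an element $y\in e_b\Lambda_me_a$ with $\partial y=f(z)$. Adjoin an arrow $v$ of degree $m$ with $\partial v=z$ and $f'(v)=y$. This defines $f':B'\to\Lambda$ and a cofibre sequence
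$$B'/B\to C(f)\to C(f').\tag{4.3}$$
The complex $B'/B$ lies in degrees $\ge m$. Its $H_m$ is generated as a bimodule by the new arrows, which map to the chosen generators. So $C(f')$ is $(m+1)$-connective, and $f'$ is an approximation.

Applying this for $m=1,\dots,N-1$, we may assume that all arrows have degree $\le N-1$ and that $C(f)$ is $N$-connective.

**Step 4: making $L(f)[-N]$ free.** Choose a free bimodule $F$ and a map $F[N]\to L(f)$ that is surjective on $H_N$. Its cofibre is $(N+1)$-connective. By Step 1 and (4.1), the map has a section. So $L(f)[-N]$ is a finitely generated projective bimodule.

Since $L(f)$ is finite, its class in $K_0$ is an integer combination of classes of cells. Over a connective dg ring, $H_0$ identifies the homotopy category of finitely generated projective modules with the corresponding category over $H_0$ of the ring [HA, §7.2.2]. Computing in $K_0$ of the ordinary ring $H_0(\Lambda\otimes\Lambda^{\mathrm{op}})$, we conclude that $L(f)[-N]\oplus F'$ is free for some free $F'$.

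Now adjoin an arrow of degree $N-1$ with zero differential, mapping to zero in $\Lambda$. The enlarged algebra retracts onto $B$ over $\Lambda$. By Step 1, this adds one cell of degree $N$ to $L(f)$ as a direct summand. It does not change $H_0B$, because $N\ge2$. Doing this once for each summand of $F'$, we may assume that $L(f)[-N]$ is free. By Step 2, $C(f)$ is still $N$-connective.

**Step 5: the last arrows.** Apply Step 3 with $m=N$, using a basis of the free bimodule $H_NC(f)$. Then $L(f')$ is $(N+1)$-connective. So $L(f)\to L(f')$ is null by (4.1).

The map $H_N(B'/B)\to H_NC(f)$ sends generators to a basis, so it is an isomorphism. By (4.3) and (4.2), the composite
$$H_{N+1}C(f)\to H_{N+1}C(f')\cong H_{N+1}L(f')$$
is surjective. By naturality it factors through the zero map $H_{N+1}L(f)\to H_{N+1}L(f')$. Hence $L(f')$ is $(N+2)$-connective.

By Step 1, the cells of $L(f')$ have degree $\le N+1$. So its identity map is null by (4.1), and $L(f')=0$. By Step 2, $C(f')=0$. Thus $f'$ is a quasi-isomorphism. ∎

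## 5. The moduli stack

### 5.1. Proof of Theorem B

By (F1), $\mathbf{Cons}_P(X)(A)=\operatorname{Map}(\mathcal E,\mathrm{Perf}_A)$, so $\mathbf{Cons}_P(X)$ is a stack. For an $A$-point $F$ and an $A$-module $M$, we have
$$\Phi_a(M\otimes_AF)=M\otimes_A\Phi_a(F).$$
By Theorem A(1), $F$ lies in $\mathbf{Perv}_P(X)(A)$ exactly when every perfect complex $\Phi_a(F)$ has Tor-amplitude in $[0,0]$. This means that each $\Phi_a(F)$ is a vector bundle, which is an open condition.

So $\mathbf{Perv}_P(X)$ is an open substack, and there is a morphism
$$(\Phi_1,\dots,\Phi_n):\mathbf{Perv}_P(X)\to\coprod_{d\in\mathbb N^n}B\mathrm{GL}_d.\tag{5.1}$$
By Proposition 3.1(a), there are integers $c_{ab}$, independent of $F$, such that
$$\operatorname{rank}\Phi_a(F)=(-1)^{\mathfrak p_a}\chi(F_{x_a})+\sum_{b>a}c_{ab}\,\chi(F_{x_b}).$$
This triangular formula defines the automorphism $\chi\mapsto d$. It shows that $\mathbf{Perv}_P(X)_\chi$ is the preimage of $B\mathrm{GL}_d$ under (5.1).

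Let $Z_d$ be the pullback of (5.1) along $\operatorname{Spec}\mathbb Z\to B\mathrm{GL}_d$. Then $\mathbf{Perv}_P(X)_\chi\simeq[Z_d/\mathrm{GL}_d]$. It remains to study $Z_d$.

Put $r=\sum d_a$. By Theorem A(1), $Z_d(A)$ is the space of $A$-linear $\Lambda$-module structures on $\bigoplus_aA^{d_a}$ that extend the given action of $\mathbb Z^n=\bigoplus\mathbb Ze_a$. By [HA, §4.7.1],
$$Z_d(A)=\operatorname{fib}\Big(\operatorname{Map}_{\mathrm{Alg}_{\mathbb Z}}(\Lambda,\mathrm{Mat}_r(A))\to\operatorname{Map}_{\mathrm{Alg}_{\mathbb Z}}(\mathbb Z^n,\mathrm{Mat}_r(A))\Big),\tag{5.2}$$
where the fibre is taken over the block decomposition.

Because $\Lambda$ is connective, these are mapping spaces in the category of connective dg rings. The functor $A\mapsto\mathrm{Mat}_r(A)$ from derived rings to that category preserves limits and filtered colimits. So $Z_d$ is accessible and preserves limits. By [HTT, Proposition 5.5.2.7], $Z_d=\operatorname{Spec}\mathcal O_d$ for a derived ring $\mathcal O_d$.

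(1) For $A$ discrete, (5.2) is the set of representations of $H_0\Lambda$ on $\bigoplus A^{d_a}$ in which the $e_a$ act as the projections. By Theorem A(2), $H_0\Lambda$ is a quotient of the path algebra of a finite quiver. So $\operatorname{Spec}\pi_0\mathcal O_d$ is a $\mathrm{GL}_d$-stable closed subscheme of the representation space of that quiver.

(2) By Lemma 4.1, $\Lambda$ is compact. So is $\mathbb Z^n$, by the same lemma applied to a discrete space with $n$ points. Thus (5.2) commutes with filtered colimits, which says that $\mathcal O_d$ is of finite presentation.

(3) Build $\mathbb ZQ$ from $\mathbb Z^n$ by adjoining arrows in order of increasing degree. An arrow $a\to b$ of degree $0$ multiplies the functor (5.2) by $\mathbb A^{d_ad_b}$. Adjoining an arrow $v:a\to b$ of degree $j\ge1$ is a homotopy pushout that kills the cycle $\partial v$. It replaces the functor by the derived zero locus of the map that $\partial v$ defines to
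$$\Omega^{j-1}\mathbb A^{d_ad_b}=\operatorname{Spec}\operatorname{LSym}(\mathbb Z^{d_ad_b}[j-1]).$$
On coordinate rings this attaches $d_ad_b$ cells of dimension $j$. ∎

### 5.2. Proof of Theorem C

Use the notation of §2.1 for $(X,R)$. The module
$$H_0h_a(x_b)=\mathbb Z[\pi_0\operatorname{Map}(x_a,x_b)]$$
is finitely generated over $\mathbb Z[\pi_1S_b]$. So, up to homotopy and composition with isomorphisms, $\Pi_\infty(X,R)$ has only finitely many morphisms.

By (F4), there are therefore finitely many morphisms $w_1,\dots,w_s$ such that $F\in\mathbf{Cons}_R(X)(A)$ is $P$-constructible exactly when
$$\bigoplus_j\operatorname{cofib}F(w_j)=0.$$
The vanishing locus of a perfect complex on an affine derived scheme is a quasi-compact open subscheme. Hence $\mathbf{Cons}_P(X)\to\mathbf{Cons}_R(X)$ is a quasi-compact open immersion.

By (F4), so is ${}^{\mathfrak p}\mathbf{Perv}_P(X)\to{}^{\mathfrak p\phi}\mathbf{Perv}_R(X)$. Apply Theorem B to $(X,R,\mathfrak p\phi)$, and let $U_\chi$ be the preimage of this open substack in $\operatorname{Spec}\mathcal O_d$. This proves everything except the last sentence of the theorem.

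For that sentence, take
$$X=[0,2],\qquad X_0=[0,1],\qquad X_1=(1,2],\qquad\mathfrak p(0)=0,\quad\mathfrak p(1)=1.$$
Apply (F4) to the triangulation with vertices $0,1,2$. It shows that a constructible complex is a map $V\to W$, where $V$ and $W$ are its stalks on $X_0$ and $X_1$. The stalk of $i_0^!F$ is $V$ at points of $[0,1)$, and is $\operatorname{fib}(V\to W)$ at the point $1$.

It follows that $F$ lies in $\mathbf{Perv}_P(X)$ exactly when $V$ and $W[-1]$ are vector bundles. The map $V\to W$ is then the same as an extension of $V$ by $W[-1]$. So the locus where both bundles have rank one is the classifying stack of a Borel subgroup of $\mathrm{GL}_2$.

Over $\mathbb C$, its closed point has a non-reductive stabilizer. It therefore has no good moduli space [Al1, §12]. In particular it is not the quotient of an affine scheme by any $\mathrm{GL}_d$. ∎

## 6. Perverse character varieties: proof of Theorem D

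Put $O=\pi_0(\mathcal O_d\otimes k)$. By Theorem B, the classical stack is $[\operatorname{Spec}O/\mathrm{GL}_d]$, and $O$ is of finite type over $k$. Put $M_\chi=\operatorname{Spec}O^{\mathrm{GL}_d}$.

(1) We use the standard theorem on a reductive group scheme acting on an affine scheme of finite type over a noetherian ring [Al2, §§5, 6 and 9]. It says that the spectrum of the invariants is of finite type, that it is an adequate moduli space for the quotient stack, and that its geometric points correspond to closed orbits.

Over an algebraically closed field $\kappa$, the closed orbits are those of the semisimple modules over $H_0(\Lambda\otimes\kappa)$ [Ki]. By Theorem A(1), these are the semisimple perverse sheaves.

(2) Now assume $\mathbb Q\subset k$. Then $\mathrm{GL}_d$ is linearly reductive, so $M_\chi$ is a good moduli space [Al1, §13].

In characteristic zero, the invariants of a quiver representation space are generated by traces of oriented cycles [LBP]. By linear reductivity, they surject onto the invariants of any stable closed subscheme. So $O^{\mathrm{GL}_d}$ is generated by the functions
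$$\operatorname{tr}(\lambda\mid\Phi(F)),\qquad\lambda\in H_0\operatorname{End}(G),$$
where $F$ is the universal family over $O$. The $t_\gamma$ are functions on the stack, so they are invariant. It suffices to show that each $\operatorname{tr}(\lambda\mid\Phi(F))$ is an integer combination of them.

The $\mathbb Z$-linear exact functor $\operatorname{Hom}(-,F):(\mathcal C^\omega)^{\mathrm{op}}\to\mathrm{Perf}_O$ induces a homomorphism
$$\tau:HH_0(\mathcal C^\omega/\mathbb Z)\to HH_0(O/\mathbb Z)=O.$$
It sends the class of an endomorphism of $K$ to the trace of the induced endomorphism of $\operatorname{Hom}(K,F)$. In particular $\tau[\lambda]=\operatorname{tr}(\lambda\mid\Phi(F))$. A loop $\gamma$ at $x_a$ gives an endomorphism of $h_a$, and $\tau[\gamma]=t_\gamma$.

The object $h=\bigoplus h_a$ is a compact generator with connective endomorphism ring. By Morita invariance [Ke], $HH_0(\mathcal C^\omega/\mathbb Z)$ is the quotient of $H_0\operatorname{End}(h)$ by the additive span of commutators.

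The ring $H_0\operatorname{End}(h)$ has a basis given by the homotopy classes of morphisms $x_a\to x_b$. If $a\neq b$, such a class is a commutator with one of the two corresponding idempotents. So $HH_0$ is spanned by the classes $[\gamma]$ of loops in the strata. Write $[\lambda]$ as an integer combination of these classes and apply $\tau$. ∎

## 7. Varying the stratification: proof of Theorem E

Algebraic Whitney stratifications are cofinal among algebraic stratifications [Ve]. They are conical and finitely triangulable, so all parts of Theorem B apply to them. Let $R$ be such a stratification refining $P$, each with its own middle perversity. It suffices to show that
$$\mathbf{Perv}_P(X)_\chi=\mathbf{Perv}_R(X)_\chi$$
whenever $\chi$ is constant on the strata of $P$.

By Theorem B and §5.2, both sides are open substacks of $\mathbf{Cons}_R(X)$. So we need only compare their points over a field $\kappa$. These points are bounded constructible complexes in the usual sense.

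A $P$-constructible complex is middle perverse for $P$ if and only if it is middle perverse for $R$ [BBD, Proposition 2.1.14]. It remains to show that an $R$-constructible perverse sheaf $F$ with Euler characteristic function $\chi$ is $P$-constructible.

This question is local, so we may embed $X$ as a closed subvariety of a complex manifold $M$. We use three standard facts about the microsupport $SS$ and the characteristic cycle $CC$.

1. A constructible complex is $P$-constructible if and only if its microsupport lies in $\bigcup_{q\in P}T^*_{X_q}M$. This is [KS, Proposition 8.4.1], since complex Whitney stratifications are $\mu$-stratifications [Te, Tr].
2. The cycle $CC(F)$ depends only on the Euler characteristic function of $F$, and its support lies in $SS(F)$.
3. If $F$ is perverse, the support of $CC(F)$ equals $SS(F)$. Indeed, $SS(F)$ is the union of the closures of the conormal bundles of the strata with nonzero normal Morse datum. Up to sign, the multiplicities of $CC(F)$ are the Euler characteristics of these data. For perverse $F$, each datum is concentrated in a single degree.

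For facts 2 and 3 see [KS, §§9.7 and 10.3], and [MS, §3] for arbitrary coefficient fields.

Choose a $P$-constructible complex $F'$ with Euler characteristic function $\chi$. For example, take a sum of shifts of constant sheaves on strata, extended by zero. Then
$$SS(F)=|CC(F)|=|CC(F')|\subset SS(F')\subset\bigcup_{q\in P}T^*_{X_q}M.$$
By fact 1, $F$ is $P$-constructible.

So the filtered system $\mathbf{Perv}_R(X)_\chi$ is constant from $P$ onward. The theorem now follows from Theorem B. ∎

## References

- [Al1] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).
- [Al2] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014).
- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BKR] Yu. Berest, G. Khachatryan, A. Ramadoss, *Derived representation schemes and cyclic homology*, Adv. Math. 245 (2013).
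- [CW] A. Cipriani, J. Woolf, *When are there enough projective perverse sheaves?*, Glasg. Math. J. 64 (2022); arXiv:2007.03060.
- [GMV] S. Gelfand, R. MacPherson, K. Vilonen, *Perverse sheaves and quivers*, Duke Math. J. 83 (1996).
- [Go] M. Goresky, *Triangulation of stratified objects*, Proc. Amer. Math. Soc. 72 (1978).
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HPT] P. Haine, M. Porta, J.-B. Teyssier, *The derived moduli of perverse sheaves*, arXiv:2606.27790.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [Ke] B. Keller, *Invariance and localization for cyclic homology of DG algebras*, J. Pure Appl. Algebra 123 (1998).
- [Ki] A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [La1] E. Lampetti, *Good moduli for moduli of objects*, arXiv:2510.23835.
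- [La2] E. Lampetti, *Good moduli space for constructible sheaves and Stokes functors*, arXiv:2510.23850.
- [LBP] L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990).
- [LP] E. Lampetti, M. Pernice, *(Quasi-)affineness of perverse character varieties*, arXiv:2605.25069.
- [LVY] Q. Liu, J. Vitória, D. Yang, *Gluing silting objects*, Nagoya Math. J. 216 (2014); arXiv:1206.4882.
- [MS] L. Maxim, J. Schürmann, *Constructible sheaf complexes in complex geometry and applications*, arXiv:2105.13069.
- [Na] D. Nadler, *Wrapped microlocal sheaves on pairs of pants*, arXiv:1604.00114.
- [SZ] M. Saorín, A. Zvonareva, *Lifting of recollements and gluing of partial silting sets*, arXiv:1809.03243.
- [Te] B. Teissier, *Variétés polaires II*, in Lecture Notes in Math. 961, Springer, 1982.
- [Tr] D. Trotman, *Une version microlocale de la condition (w) de Verdier*, Ann. Inst. Fourier 39 (1989).
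- [TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. École Norm. Sup. 40 (2007).
- [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
- [Ve] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. 36 (1976).
- [Wa] C. T. C. Wall, *Finiteness conditions for CW-complexes*, Ann. of Math. 81 (1965).
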